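\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathrm X}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[A short proof of the lower bound for Riesz kernels]
{A short proof of the lower bound for Riesz transform kernels on stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_j=\X_j(-\Delta)^{-1/2}$ be a Riesz transform on a stratified Lie group $\G$. Duong, Li, Li, Wick and Wu showed that its kernel keeps its sign, and has the largest possible order of magnitude, on a ``twisted truncated sector''. We give a short proof. One integration by parts determines the sign of the kernel at $\exp(\pm\X_j)$, and continuity at a single point then yields the sector. No Gaussian heat kernel bounds are used. We also give brief proofs of their necessary conditions for the boundedness of $[b,R_j]$, and extend their weak type $(1,1)$ characterisation from the Heisenberg group to all stratified groups.
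\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The mapping properties of the commutator $[b,H]f=bHf-H(bf)$ of the Hilbert transform determine the oscillation of the symbol $b$. Boundedness on $L^p$ characterises BMO \cite{CRW}, two weight bounds characterise weighted BMO \cite{B,HLW}, and there are corresponding results at the endpoints \cite{P,HST,GLW,Ac}. The necessity in such results comes down to the fact that $1/(x-y)$ is large and of one sign on a large set.

On a stratified Lie group $\G$ the role of $H$ is taken by the Riesz transforms $R_j=\X_j(-\Delta)^{-1/2}$, $1\le j\le n$, whose kernels $K_j$ have no closed form in general. (The notation is explained in Section 2.) Duong, H.-Q. Li, J. Li and Wick \cite{DLLW} bounded $|K_j|$ from below on suitable pairs of balls. Together with Wu \cite{DLLWW}, they then replaced one of the balls by an unbounded ``twisted truncated sector''. Our purpose is to give a simpler proof of this result, the main theorem of \cite{DLLWW}, in the following slightly more precise form.

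\begin{theorem}\label{main}
Let $\G$ be a stratified Lie group of homogeneous dimension $Q$, let $\rho$ be a homogeneous norm on $\G$, and let $1\le j\le n$. There are constants $C,\kappa>0$ and $r_o>1$, the last as large as we please, with the following property. For every ball $B(g,r)$ there is a connected open set $G$ with $\inf_{g'\in G}\rho(g,g')=r_or$ such that
\begin{equation}\label{lower}
K_j(g_1,g_2)\ge C\rho(g_1,g_2)^{-Q},\qquad K_j(g_2,g_1)\le -C\rho(g_1,g_2)^{-Q}
\end{equation}
for all $g_1\in B(g,r)$ and $g_2\in G$, and
\begin{equation}\label{volume}
|B(g,R)\cap G|=\kappa\big(R^Q-(r_or)^Q\big),\qquad R\ge r_or.
\end{equation}
In particular $|G|=\infty$, and $\frac\kappa2R^Q\le|B(g,R)\cap G|\le\kappa R^Q$ for $R>2r_or$.
\end{theorem}

This contains \cite[Theorem 1.1]{DLLWW}, which is the case $r=1$, and \cite[Corollary 3.2]{DLLWW}. The sign assertion made there is that each of the two families $K_j(g_1,g_2)$ and $K_j(g_2,g_1)$ has constant sign. (A sign common to both is impossible already on $\mathbb R^n$, where $K_j$ is odd.) The identity \eqref{volume} also gives the regularity on annuli obtained later by Chen, Duong, Li and Wu \cite[Theorem 1.1]{CDLW}.

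The proofs in \cite{DLLWW} and \cite{CDLW} both start from \cite[Lemma 3.1]{DLLW}, which says that $K_j\not\equiv0$. That lemma is proved by contradiction. One differentiates the Riesz potential of a bump function along the line $\exp(s\X_j)$, and uses two-sided bounds for the potential drawn from the Li--Yau heat kernel estimates. The unspecified point so obtained is enlarged to a pair of balls by quasi-triangle estimates. The sector is then assembled from dilated balls in \cite{DLLWW}, and shell by shell after a covering argument in \cite{CDLW}. Later papers such as \cite{DGKLWY,LXY} quote these kernel bounds.

The idea of looking along $\exp(s\X_j)$ thus comes from \cite{DLLW}, as does the use of continuity and scaling. What we add is that this line can be used to \emph{evaluate} the kernel. It is an integral curve of $\X_j$, and its two halves are orbits of the dilations, so the integral defining $K_j(\exp(\pm\X_j))$ can be integrated by parts. This removes the contradiction argument, the bump function and the Li--Yau estimates. It also gives a point $u$ at which \emph{both} $K_j(u)$ and $K_j(u^{-1})$ are non-zero. The pair of inequalities \eqref{lower} requires such a point, and $K_j\not\equiv0$ does not by itself supply one, since $K_j$ need not be odd (see Section 6). Finally, by working with one invariant function of two variables we avoid all quasi-triangle estimates.

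The proof of Theorem \ref{main} is complete at the end of Section 3. The remaining sections show that the other results of \cite{DLLWW} on kernels and symbols have short proofs as well.

\begin{theorem}\label{bmo}
Let $b\in L^1_{loc}(\G)$ and $1\le j\le n$.
\begin{itemize}
\item[(i)] If $1<p<\infty$, $\mu,\lambda\in A_p$ and $\nu=(\mu/\lambda)^{1/p}$, then
\[
\|b\|_{\BMO_\nu(\G)}\lesssim\big([\mu]_{A_p}[\lambda]_{A_p}\big)^{1/p}\,\|[b,R_j]\|_{L^p_\mu\to L^p_\lambda}.
\]
\item[(ii)] Let $\Phi(s)=s(1+\log^+s)$. If
\[
|\{|[b,R_j]f|>\alpha\}|\le\theta\int_\G\Phi(|f|/\alpha)
\]
for all $\alpha>0$ and $f\in L^\infty_c(\G)$, then $\|b\|_{\BMO(\G)}\lesssim1+\theta$.
\end{itemize}
\end{theorem}

These are the necessity parts of \cite[Theorems 1.2 and 1.3]{DLLWW}. The converses are general Calder\'on--Zygmund theory, for which \cite{DLLWW} refers to \cite{HLW,LOR,P}, and we do not reprove them. We use the median method of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR} in the form given by Hyt\"onen \cite{Hy}, and claim no novelty for it. See \cite{DGKLWY} for spaces of homogeneous type and \cite{WW} for recent Euclidean endpoint results.

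\begin{theorem}\label{weak}
On any stratified Lie group, for $b\in L^1_{loc}(\G)$ and $1\le j\le n$,
\[
\|[b,R_j]\|_{L^1\to L^{1,\infty}}\approx\inf_{\beta\in\mathbb C}\|b-\beta\|_{L^\infty(\G)}.
\]
Thus $[b,R_j]$ has weak type $(1,1)$ exactly when $b$ is essentially bounded.
\end{theorem}

In \cite{DLLWW} this characterisation is proved on the Heisenberg group $\mathbb H^n$ and left open in general. The argument there follows Accomazzo \cite{Ac} and needs $K_j\ne0$ almost everywhere. We keep her first step, testing on approximate point masses, and show that a sector suffices for the rest.

\begin{theorem}[{\cite[Theorem 1.4]{DLLWW}}]\label{hardy}
Let $b\in\BMO(\G)$ and $1\le j\le n$. Each of the bounds $[b,R_j]:H^1(\G)\to L^1(\G)$ and $[b,R_j]:L^\infty_c(\G)\to\BMO(\G)$ holds exactly when $b$ is constant almost everywhere.
\end{theorem}

Our proof condenses the argument of Harboure, Segovia and Torrea \cite{HST}, on which \cite{DLLWW} also relies.

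\begin{theorem}[{\cite[Theorem 1.5]{DLLWW}}]\label{heis}
On $\mathbb H^n$, the zero set of each kernel $K_j$, $1\le j\le 2n$, has measure zero.
\end{theorem}

The original proof uses the explicit heat kernel and a shift of contour. Ours uses rotation invariance and Euler's identity. We do not decide whether the statement holds on all stratified groups.

Section 2 collects notation and standard facts, and Section 3 proves Theorem \ref{main}. Theorem \ref{bmo} is proved in Section 4, Theorems \ref{weak} and \ref{hardy} in Section 5, and Theorem \ref{heis} in Section 6.

\section{Preliminaries on stratified Lie groups}

Our reference for this material is \cite[Chapter 1]{FoSt}. The group $\G$ is connected, simply connected and nilpotent, with identity $0$. Its Lie algebra is $V_1\oplus\dots\oplus V_k$, where $[V_1,V_i]=V_{i+1}$ and $V_{k+1}=\{0\}$. The dilation $\delta_s$, $s>0$, is the automorphism acting on $V_i$ as multiplication by $s^i$. Haar measure satisfies $|\delta_sE|=s^Q|E|$, with $Q=\sum_i i\dim V_i$. We fix a basis $\X_1,\dots,\X_n$ of $V_1$, acting by
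\[
\X_jf(g)=\frac{d}{ds}\Big|_{s=0}f\big(g\circ\exp(s\X_j)\big),
\]
and put $\Delta=\sum_j\X_j^2$.

A homogeneous norm is a continuous function $\rho\ge0$, vanishing only at $0$, with $\rho(g^{-1})=\rho(g)$ and $\rho(\delta_sg)=s\rho(g)$. It gives a quasi-distance $\rho(x,y)=\rho(y^{-1}\circ x)$. The balls $B(g,r)=\{x:\rho(g,x)<r\}$ are relatively compact and form a neighbourhood base at $g$.

Let $p_h$ be the convolution kernel of $e^{h\Delta}$. We use the following facts from \cite[Chapter 1, Section G]{FoSt}: $p_h$ is a non-negative Schwartz function of integral one, and
\[
p_h(g^{-1})=p_h(g),\qquad p_h*p_{h'}=p_{h+h'},\qquad p_h=h^{-Q/2}\,p_1\circ\delta_{1/\sqrt h}.
\]
In particular $p_1(0)=\int p_{1/2}^2>0$. Since $(-\Delta)^{-1/2}=\pi^{-1/2}\int_0^\infty h^{-1/2}e^{h\Delta}\,dh$, the kernel of $R_j$ is $K_j(x,y)=K_j(y^{-1}\circ x)$, where for $g\ne0$
\begin{equation}\label{kernel}
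K_j(g)=\frac1{\sqrt\pi}\int_0^\infty h^{-1/2}\,\X_jp_h(g)\,dh
=\frac2{\sqrt\pi}\int_0^\infty s^{Q-1}(\X_jp_1)(\delta_sg)\,ds.
\end{equation}
Here we substituted $s=h^{-1/2}$. The last integral shows that $K_j$ is real and smooth on $\G\setminus\{0\}$, and that $K_j(\delta_sg)=s^{-Q}K_j(g)$. Nothing more is needed for Theorem \ref{main}.

For the applications, recall that $R_j$ is a Calder\'on--Zygmund operator \cite{CG,FoSt}. Thus it has weak type $(1,1)$, and when $\rho(x)$ exceeds a large multiple of $\rho(y)$,
\begin{equation}\label{smooth}
|K_j(x,y)-K_j(x,0)|+|K_j(y,x)-K_j(0,x)|\lesssim\rho(y)\rho(x)^{-Q-1}.
\end{equation}
Let $L_c^\infty(\G)$ be the space of bounded functions of compact support. Our necessity proofs use the commutator only through the formula
\begin{equation}\label{comm}
[b,R_j]f(x)=\int_\G\big(b(x)-b(y)\big)K_j(x,y)f(y)\,dy,
\end{equation}
for real $f\in L^\infty_c(\G)$ and almost every $x$ outside its support. As $K_j$ is real, the real and imaginary parts of $b$ can be treated separately, so we take $b$ real.

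We write $f_B$ for the mean of $f$ over a ball $B$, and $w(E)=\int_Ew$ for a weight $w$. With suprema over all balls,
\[
\|b\|_{\BMO_\nu(\G)}=\sup_B\frac1{\nu(B)}\int_B|b-b_B|,\qquad
[w]_{A_p}=\sup_B\,w_B\big((w^{-\frac1{p-1}})_B\big)^{p-1}.
\]
The case $\nu=1$ defines $\BMO(\G)$, and $w\in A_p$ means $[w]_{A_p}<\infty$. The Hardy space $H^1(\G)$ of \cite{FoSt} contains every function in $L_c^\infty(\G)$ of integral zero.

\smallskip
\noindent{\bf Notation.} The constants implicit in $\lesssim$ and $\approx$ depend only on $\G$, $\rho$ and the basis $\{\X_j\}$.

\section{Lower bound for the Riesz transform kernel and proof of Theorem \ref{main}}

\begin{lemma}\label{axis}
There is $c_j>0$ such that $K_j(\exp(\pm\X_j))=\mp c_j$.
\end{lemma}

\begin{proof}
Put $\varphi(s)=p_1(\exp(s\X_j))$. This is an even, non-negative Schwartz function on $\mathbb R$, with $\varphi(0)>0$ and $\varphi'(s)=(\X_jp_1)(\exp(s\X_j))$. Since $\delta_s\exp(\pm\X_j)=\exp(\pm s\X_j)$ and $\varphi'$ is odd, \eqref{kernel} gives
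\[
K_j(\exp(\pm\X_j))=\pm\frac2{\sqrt\pi}\int_0^\infty s^{Q-1}\varphi'(s)\,ds.
\]
The integral equals $-(Q-1)\int_0^\infty s^{Q-2}\varphi(s)\,ds$ if $Q\ge2$, and $-\varphi(0)$ if $Q=1$. In both cases it is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\ne y$ let
\[
\Theta(x,y)=\rho(x,y)^Q\min\{K_j(x,y),\,-K_j(y,x)\},
\]
so that \eqref{lower} reads $\Theta(g_1,g_2)\ge C$. The function $\Theta$ is continuous, and is unchanged when the same left translation or dilation is applied to both variables.

Write $\hat y=\delta_{1/\rho(y)}y$ for $y\ne0$, and let $u=\exp\X_j$. By Lemma \ref{axis},
\[
\Theta(0,\hat u)=\Theta(0,u)=c_j\rho(u)^Q=:2C>0.
\]
By continuity, there is a connected open neighbourhood $U\subset\G\setminus\{0\}$ of $u$ such that, for any sufficiently large $r_o$,
\begin{equation}\label{near}
\Theta(x,\hat y)>C\qquad\text{whenever }\rho(x)<1/r_o\text{ and }y\in U.
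\end{equation}
Dilating $y$ does not change $\hat y$, so \eqref{near} holds for all $y$ in the open cone $\Gamma=\bigcup_{s>0}\delta_sU$. Define
\[
G=\{g\circ y:\ y\in\Gamma,\ \rho(y)>r_or\}.
\]
If $g_1=g\circ x\in B(g,r)$ and $g_2=g\circ y\in G$, then $\rho(x)/\rho(y)<1/r_o$, and hence
\[
\Theta(g_1,g_2)=\Theta(x,y)=\Theta(\delta_{1/\rho(y)}x,\hat y)>C.
\]
This proves \eqref{lower}.

The open set $G$ is the image of $(r_or,\infty)\times U$ under $(s,y)\mapsto g\circ\delta_s\hat y$. So it is connected, and its distance from $g$ is $r_or$. Finally, let $\kappa=|\Gamma\cap B(0,1)|>0$. By dilation, $|\Gamma\cap B(0,R)|=\kappa R^Q$ for every $R>0$, and \eqref{volume} follows by subtraction and left translation.
\end{proof}

\section{Two weight and $L\log^+L$ estimates and proof of Theorem \ref{bmo}}

Given a ball $B=B(g,r)$ with sector $G$, put $B^*=B(g,2r_or)$ and $\widetilde B=G\cap B^*$. The set $\widetilde B$ misses the closure of $B$, and $\rho(x,y)\lesssim r$ on $\widetilde B\times B$. By Theorem \ref{main} there is $c>0$, independent of $B$, such that
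\begin{equation}\label{pair}
|\widetilde B|\ge c|B|,\qquad -K_j(x,y)\ge\frac c{|B|}\quad(x\in\widetilde B,\ y\in B).
\end{equation}

\begin{lemma}\label{median}
Let $M=|B|^{-1}\int_B|b-b_B|$. There are sets $E\subset B$ and $F\subset\widetilde B$ with $|F|\ge c|B|/2$ such that $|[b,R_j]\chi_E|\ge cM/4$ almost everywhere on $F$.
\end{lemma}

\begin{proof}
Choose $m\in\mathbb R$ so that each of $\{b\le m\}$ and $\{b\ge m\}$ covers at least half of $\widetilde B$. Replacing $(b,m)$ by $(-b,-m)$ if necessary, we may assume that
\[
\int_B(b-m)_+\ge\frac12\int_B|b-m|\ge\frac14M|B|.
\]
Let $E=B\cap\{b>m\}$ and $F=\widetilde B\cap\{b\le m\}$. For almost every $x\in F$, \eqref{comm} and \eqref{pair} give
\[
[b,R_j]\chi_E(x)=\int_E\big(b(y)-b(x)\big)\big(-K_j(x,y)\big)\,dy\ge\frac c{|B|}\int_B(b-m)_+\ge\frac{cM}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bmo}]
Fix $B$, and take $M$, $E$, $F$ from Lemma \ref{median}.

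(i) Let $N$ be the norm of the commutator. Testing on $\chi_E$ gives $M^p\lambda(F)\lesssim N^p\mu(B)$. By H\"older's inequality,
\[
(|F|/|B^*|)^p\le[\lambda]_{A_p}\,\lambda(F)/\lambda(B^*),
\]
so $\lambda(B)\lesssim[\lambda]_{A_p}\lambda(F)$. By the $A_p$ condition and Jensen's inequality,
\[
\mu_B\le[\mu]_{A_p}e^{(\log\mu)_B}=[\mu]_{A_p}e^{p(\log\nu)_B}e^{(\log\lambda)_B}\le[\mu]_{A_p}(\nu_B)^p\lambda_B.
\]
Together these give $M^p\lesssim[\mu]_{A_p}[\lambda]_{A_p}N^p(\nu_B)^p$, as required.

(ii) Let $\alpha=cM/8$. If $\alpha\ge1$, the hypothesis applied to $\chi_E$ yields
\[
c|B|/2\le|F|\le\theta\,\Phi(1/\alpha)|E|\le\theta|B|/\alpha.
\]
Hence $\alpha\le\max\{1,2\theta/c\}$ in all cases.
\end{proof}

\section{Endpoint characterisations and proofs of Theorems \ref{weak} and \ref{hardy}}

\begin{proof}[Proof of Theorem \ref{weak}]
The upper bound follows from $[b,R_j]=[b-\beta,R_j]$ and the weak type $(1,1)$ of $R_j$.

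Conversely, suppose $\|[b,R_j]\|_{L^1\to L^{1,\infty}}<N<\infty$. Let $y$ be a Lebesgue point of $b$, and let $f_l=|B(y,1/l)|^{-1}\chi_{B(y,1/l)}$. By \eqref{comm}, $[b,R_j]f_l(x)$ tends to $(b(x)-b(y))K_j(x,y)$ for almost every $x$ as $l\to\infty$. Fatou's lemma gives
\[
\big|\{x:|b(x)-b(y)|\,|K_j(x,y)|>\alpha\}\big|\le N/\alpha,\qquad\alpha>0.
\]
If $B$ is any ball containing $y$, we take $\alpha=3N/(c|B|)$ and use \eqref{pair} to obtain
\[
\big|\{x\in\widetilde B:|b(x)-b(y)|>3N/c^2\}\big|\le c|B|/3\le|\widetilde B|/3.
\]
Now let $y,y'$ be two Lebesgue points, and choose $B$ containing both. Some $x\in\widetilde B$ lies in neither of the two exceptional sets, so $|b(y)-b(y')|\le6N/c^2$. Since almost every point is a Lebesgue point, $\|b-b(y')\|_{L^\infty(\G)}\le6N/c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
A constant symbol gives the zero operator. For the converse, let $a$ be real, bounded, supported in $B=B(0,r)$, and of integral zero. It suffices to prove $\int ba=0$ for all such $a$ and $r$.

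Put $k(x,y)=K_j(x,y)$ under the $H^1$ hypothesis, and $k(x,y)=K_j(y,x)$ under the $L_c^\infty$ hypothesis. In both cases
\[
Ta(x)=\int_B\big(b(x)-b(y)\big)k(x,y)a(y)\,dy
\]
is integrable on $\{\rho>2r\}$. In the first case this is because $Ta=[b,R_j]a$ there. In the second it follows by duality: for real $f\in L^\infty_c(\G)$ supported in $\{\rho>2r\}$ with $|f|\le1$, Fubini's theorem gives
\[
\Big|\int f\,Ta\Big|=\Big|\int a\,[b,R_j]f\Big|\le\|a\|_{L^\infty}|B|\,\|[b,R_j]\|_{L_c^\infty\to\BMO}.
\]
On the other hand, since $\int a=0$,
\[
Ta(x)+k(x,0)\int ba=\int_B\big(b(x)-b(y)\big)\big(k(x,y)-k(x,0)\big)a(y)\,dy.
\]
By \eqref{smooth}, the right side is $O\big((1+|b(x)|)\rho(x)^{-Q-1}\big)$ as $\rho(x)\to\infty$. This is integrable at infinity, because the mean of $|b|$ over $B(0,2^l)$ is $O(l)$ for $b\in\BMO(\G)$. But $k(\cdot,0)$ is not integrable at infinity, by Theorem \ref{main}. Hence $\int ba=0$.
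\end{proof}

\section{The kernel on the Heisenberg group and proof of Theorem \ref{heis}}

On $\mathbb H^n=\mathbb C^n\times\mathbb R$ we use coordinates $(z,t)$ with $z_j=x_j+iy_j$. Here $Q=2n+2$, $\delta_s(z,t)=(sz,s^2t)$, and the $2n$ horizontal fields are
\[
\X_j=\partial_{x_j}+2y_j\partial_t,\qquad \X_{n+j}=\partial_{y_j}-2x_j\partial_t,\qquad1\le j\le n.
\]

\begin{proof}[Proof of Theorem \ref{heis}]
The function
\[
I(g)=\frac2{\sqrt\pi}\int_0^\infty s^{Q-2}p_1(\delta_sg)\,ds,\qquad g\ne0,
\]
is smooth, positive and homogeneous of degree $1-Q$, and $K_j=\X_jI$ by \eqref{kernel}. Unitary maps in $z$ are automorphisms commuting with $\Delta$, so they preserve $p_1$ and $I$. Thus $I(z,t)=f(\sigma,t)$ with $\sigma=|z|^2$, where $f$ is smooth for $\sigma>0$. For $1\le j\le n$ we get
\begin{equation}\label{linear}
K_j=2(x_jf_\sigma+y_jf_t),\qquad K_{n+j}=2(y_jf_\sigma-x_jf_t).
\end{equation}
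Euler's identity reads $2(\sigma f_\sigma+tf_t)=(1-Q)f<0$, so $f_\sigma$ and $f_t$ never vanish together. Therefore, on each sphere $\{|z|^2=\sigma\}\times\{t\}$ with $\sigma>0$, each kernel in \eqref{linear} is the restriction of a non-zero real linear form in $z$. Its zero set on that sphere has surface measure zero, and integration in polar coordinates finishes the proof.
\end{proof}

Since $I(g^{-1})=I(g)$, the function $f$ is even in $t$, and \eqref{linear} gives $K_j(g)+K_j(g^{-1})=4y_jf_t$ for $1\le j\le n$. This is not identically zero, as $f$ is positive and tends to $0$ when $t\to\infty$. So these kernels are not odd, as mentioned in the introduction.

\begin{thebibliography}{99}

\bibitem{Ac} N. Accomazzo, A characterization of BMO in terms of endpoint bounds for commutators of singular integrals, arXiv:1802.05516.

\bibitem{B} S. Bloom, A commutator theorem and weighted BMO, \textit{Trans. Amer. Math. Soc.} \textbf{292} (1985), 103--122.

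\bibitem{CDLW} P. Chen, X. T. Duong, J. Li and Q. Wu, Compactness of Riesz transform commutator on stratified Lie groups, arXiv:1806.07153.

\bibitem{CG} M. Christ and D. Geller, Singular integral characterizations of Hardy spaces on homogeneous groups, \textit{Duke Math. J.} \textbf{51} (1984), 547--598.

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, \textit{Ann. of Math. (2)} \textbf{103} (1976), 611--635.

\bibitem{DGKLWY} X. T. Duong, R. Gong, M.-J. S. Kuffner, J. Li, B. D. Wick and D. Yang, Two weight commutators on spaces of homogeneous type and applications, arXiv:1809.07942.

\bibitem{DLLW} X. T. Duong, H.-Q. Li, J. Li and B. D. Wick, Lower bound of Riesz transform kernels and commutator theorems on stratified nilpotent Lie groups, arXiv:1803.01153.

\bibitem{DLLWW} X. T. Duong, H.-Q. Li, J. Li, B. D. Wick and Q. Wu, Lower bound of Riesz transform kernels revisited and commutators on stratified Lie groups, arXiv:1803.01301.

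\bibitem{FoSt} G. B. Folland and E. M. Stein, \textit{Hardy Spaces on Homogeneous Groups}, Princeton University Press, Princeton, N.J., 1982.

\bibitem{GLW} W. Guo, J. Lian and H. Wu, The unified theory for the necessity of bounded commutators and applications, arXiv:1709.08279.

\bibitem{HST} E. Harboure, C. Segovia and J. L. Torrea, Boundedness of commutators of fractional and singular integrals for the extreme values of $p$, \textit{Illinois J. Math.} \textbf{41} (1997), 676--700.

\bibitem{HLW} I. Holmes, M. Lacey and B. D. Wick, Commutators in the two-weight setting, \textit{Math. Ann.} \textbf{367} (2017), 51--80.

\bibitem{Hy} T. P. Hyt\"onen, The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator, arXiv:1804.11167.

\bibitem{LOR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, Commutators of singular integrals revisited, arXiv:1709.04724.

\bibitem{LXY} J. Li, X. Xiong and F. Yang, Schatten properties of Calder\'on--Zygmund singular integral commutator on stratified Lie groups, arXiv:2403.11042.

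\bibitem{P} C. P\'erez, Endpoint estimates for commutators of singular integral operators, \textit{J. Funct. Anal.} \textbf{128} (1995), 163--185.

\bibitem{WW} Y. Wen and H. Wu, Improvement to characterizations of BMO in terms of endpoint bounds for commutators and some counterexamples, arXiv:2611.14012.

\end{thebibliography}

\end{document}
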